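\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ov}{\overline}

\begin{document}
\title{The Milnor range of fat points via traces and norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Park and \"Unver that, in characteristic $0$, their cycle groups of $k[t]/(t^m)$ in the Milnor range are the Milnor $K$-groups, with relative part $(\Omega^{n-1}_{k/\Z})^{\oplus(m-1)}$. Injectivity comes from a trace identity for commuting matrices, and surjectivity from norms of units. No moving lemma is needed.
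\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the main theorem of Park and \"Unver \cite{PU} on the motivic cohomology of the fat points $k_m:=k[t]/(t^m)$.

Nesterenko--Suslin \cite{NS} and Totaro \cite{Totaro} identified the Milnor $K$-groups of a field with higher Chow groups in the sense of Bloch \cite{Bloch HC}. Higher Chow groups ignore nilpotents, so they cannot do the same for $k_m$. One remedy is to impose a modulus condition on cycles \cite{BE, R}. The remedy of \cite{PU} is to take cycles over $k[[t]]$ and to identify two integral cycles when they agree modulo $t^m$. This gives groups $\CH^n(k_m,n)$, recalled in \S\ref{sec:mod}, and the theorem in question is:

\begin{thm}[Park--\"Unver]\label{thm:main}
For a field $k$ of characteristic $0$ and integers $m,n\geq1$, the graph homomorphism $\gr\colon K^M_n(k_m)\to\CH^n(k_m,n)$ is an isomorphism. On the relative parts it gives
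$$(\Omega^{n-1}_{k/\Z})^{\oplus(m-1)}\simeq K^M_n(k_m,(t))\simeq\CH^n((k_m,(t)),n).$$
\end{thm}

The argument of \cite{PU} approximates cycles over $k[[t]]$ by algebraic ones through a moving lemma mod $t^m$, applies the theorem of Elbaz-Vincent and M\"uller-Stach \cite{EVMS}, and builds regulators from Parshin--Lomadze residues on blown-up surfaces. Park later treated variants of these groups, in positive characteristic as well. His proofs use rigid geometry and the Gersten conjecture for Milnor $K$-theory in \cite{Park1}, and an inductive moving lemma in \cite{Park2}. We stay in characteristic $0$, where two observations replace all of these tools.

The first gives injectivity. Sum $d\log y_1\wedge\cdots\wedge d\log y_n$ over the geometric generic points of a cycle $Z$. This kills boundaries, by the theorem for fields. The sum is also given by a universal formula in the matrices of multiplication by the $y_i$ on $\mathcal O(Z)$, so its reduction modulo $t^m$ depends only on $Z$ modulo $t^m$. Passing to the generic fiber to handle boundaries is an idea used in \cite{Park1}. The formula goes back to the traces of differential forms of Ang\'eniol \cite{Angeniol} and Lipman \cite{Lipman}, and we prove it directly.

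The second gives surjectivity. An integral cycle is the push-forward of a graph over its normalization $B=k'[[\pi]]$, and its class depends only on a symbol in $K^M_n(B/t^m)$. Since $\Omega^1_{k'}=k'\otimes_k\Omega^1_k$, this group is generated by constant symbols and by symbols whose entries, except the first, lie in $k$. The former are handled by the theorem for fields. The latter are pushed forward by taking the norm of the first entry.

Both halves use the structure of the Milnor $K$-groups of a truncated polynomial ring. This is known by work of Bloch \cite{Bloch K2}, Dribus \cite{Dribus} and Gorchinskiy--Tyurin \cite{GT}; we include a short proof from the Steinberg relation in \S\ref{sec:appendix}. Thus, apart from standard facts on cycles and discrete valuation rings, the only result we quote is the theorem for fields, which is the case $m=1$. From \cite{PU} we take only the definitions.

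\medskip

\textbf{Conventions.} All fields have characteristic $0$, and $\Omega^\bullet_R:=\Omega^\bullet_{R/\Z}$. We put $A:=k[[t]]$ and $K:=k((t))$, and fix an algebraic closure $\ov K$. For a local ring $R$, we let $R^\flat$ be the set of $a\in R$ such that $a$ and $1-a$ are units.

\section{Recollections and basic results}

\subsection{Higher Chow cycles}\label{sec:HC}

Let $\square:=\mathbb P^1\setminus\{1\}$. The faces of $\square^r$ are obtained by setting some of the coordinates $y_i$ equal to $0$ or $\infty$. For a field $F$, let $z^n(F,\bullet)$ be the cubical higher Chow complex, with boundary $\partial=\sum_i(-1)^i(\partial_i^\infty-\partial_i^0)$ and homology $\CH^n(F,\bullet)$.

\begin{thm}[\cite{NS, Totaro}]\label{thm:NST}
For a field $F$, sending $\{a_1,\dots,a_n\}$ to the point $(a_1,\dots,a_n)$, or to $0$ if some $a_i=1$, is an isomorphism $K^M_n(F)\to\CH^n(F,n)$.
\end{thm}

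Let $B$ be the integral closure of $A$ in a finite extension of $K$, for instance $A$ itself. An integral closed subscheme of $\square^r_B$ of codimension $n$ is \emph{admissible} if both its generic and its special fiber meet each face, including the whole cube, in codimension $\geq n$ in that face. The admissible cycles, modulo degenerate ones, form the complex $z^n_\fm(B,\bullet)$. It vanishes in degrees $r<n$, so there are no degenerate cycles in degree $n$. We need only two degrees:
\begin{itemize}
\item for $r=n$, admissibility means that both fibers are finite and miss all proper faces;
\item for $r=n+1$, it means that both fibers have dimension $\leq1$, meet the faces of codimension $1$ in finite sets, and miss the smaller faces.
\end{itemize}
No component of an admissible cycle or of its faces lies in the special fiber, so boundaries can be computed on the generic fiber. By the usual rules for intersecting with Cartier divisors (\cite[Proposition 1.3]{Bloch HC}, \cite[Chapters 2, 20]{Fulton}), the following maps commute with $\partial$: the base changes $z^n(k,\bullet)\to z^n_\fm(A,\bullet)\to z^n(\ov K,\bullet)$, the finite push-forward $z^n_\fm(B,\bullet)\to z^n_\fm(A,\bullet)$, and the restriction $\spe\colon z^n_\fm(A,\bullet)\to z^n(k,\bullet)$ to the special fiber.

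\subsection{The group $\CH^n(k_m,n)$}\label{sec:mod}

Let $z^c\subset z^n_\fm(A,n)$ be generated by the integral cycles $Z$ that are proper over $A$. Such a $Z$ is affine, hence finite over $A$. So $\mathcal O(Z)$ is a domain, free of finite rank over $A$, in which $y_i$ and $1-y_i$ are units. Two such cycles are \emph{mod $t^m$-equivalent} if $Z_1\otimes_Ak_m=Z_2\otimes_Ak_m$ as closed subschemes of $\square^n_{k_m}$. Put
$$H:=z^n_\fm(A,n)/\partial z^n_\fm(A,n+1),\qquad H^c:=\text{the image of $z^c$ in $H$}.$$
Before reduction mod $t^m$, the complex of \cite[\S2]{PU} is $0$ in degree $n-1$ and $z^c$ in degree $n$, and in degree $n+1$ it consists of all admissible cycles with boundary in $z^c$. Its homology in degree $n$ is therefore $H^c$, and the definition of \cite{PU} reads
$$\CH^n(k_m,n)=H^c\big/\langle\, Z_1-Z_2 : Z_1,Z_2\in z^c\text{ integral and mod $t^m$-equivalent}\,\rangle.$$
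Equivalent cycles have the same special fiber, so we get $\spe\colon\CH^n(k_m,n)\to\CH^n(k,n)$. It is split by base change, and its kernel is the relative group $\CH^n((k_m,(t)),n)$.

For $a_1,\dots,a_n\in B^\times$, the \emph{graph} $\Gamma_{(a_1,\dots,a_n)}\subset\square^n_B$ is given by $y_i=a_i$ for all $i$. It is admissible, and it is proper over $B$ when all $a_i\in B^\flat$. The graph homomorphism sends a symbol to the class of the graph of lifts of its entries to $A$. We check in Lemma \ref{lem:mod} that it is well defined.

\subsection{Milnor $K$-groups}\label{sec:MK}

Let $R$ be a local $\Q$-algebra. The ring $K^M_*(R)$ is the tensor algebra of $R^\times$ modulo the relations $\{a,1-a\}=0$ for $a\in R^\flat$. It carries the homomorphisms $d\log\colon K^M_n(R)\to\Omega^n_R$.

The units whose residues avoid a given finite set generate $R^\times$; in particular $R^\flat$ does. Symbols are anticommutative. Indeed, $-a=(1-a)/(1-a^{-1})$ gives $\{a,-a\}=0$ for $a\in R^\flat$. Expanding $\{ab,-ab\}$ then gives $\{a,b\}+\{b,a\}=0$ when $a,b,ab\in R^\flat$, and bilinearity gives it in general.

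Now let $F$ be a field, $R=F[s]/(s^N)$ and $I=sR$. Since $d(s^N)=Ns^{N-1}ds$, we have
\begin{equation}\label{eqn:forms}
\Omega^n_R=\bigoplus_{i=0}^{N-1}s^i\,\Omega^n_F\ \oplus\ \bigoplus_{i=0}^{N-2}s^i\,ds\wedge\Omega^{n-1}_F .
\end{equation}
Also $K^M_n(R)=K^M_n(F)\oplus K^M_n(R,I)$, where the second summand is the kernel of evaluation at $s=0$. The following is proved in \S\ref{sec:appendix}.

\begin{prop}\label{prop:MK}
There is an isomorphism
$$\psi\colon I\otimes_F\Omega^{n-1}_F\to K^M_n(R,I),\qquad x\otimes d\log b_2\wedge\cdots\wedge d\log b_n\mapsto\{e^x,b_2,\dots,b_n\}.$$
Moreover, $d\log$ is injective on $K^M_n(R,I)$.
\end{prop}

\section{Milnor range I: the regulator}

In this section we extend $d\log$ from symbols to cycles mod $t^m$.

\subsection{A trace identity}

For square matrices $Y_0,\dots,Y_n$ over a commutative $\Q$-algebra, with $d$ applied entrywise, put
$$\tau(Y_0,\dots,Y_n):=\frac1{n!}\sum_{\sigma\in S_n}\sgn(\sigma)\,\tr\big(Y_0\,dY_{\sigma(1)}\wedge\cdots\wedge dY_{\sigma(n)}\big).$$
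This $n$-form is compatible with ring homomorphisms.

\begin{lem}\label{lem:trace}
Over a field $F$, suppose that $Y_i=P\Lambda_iP^{-1}$ with $\Lambda_i=\operatorname{diag}(\lambda_{i,1},\dots,\lambda_{i,r})$ for $0\leq i\leq n$. Then
$$\tau(Y_0,\dots,Y_n)=\sum_{a=1}^r\lambda_{0,a}\,d\lambda_{1,a}\wedge\cdots\wedge d\lambda_{n,a}.$$
\end{lem}

\begin{proof}
Let $e_1,\dots,e_n$ be the standard basis of $F^n$. We work in $\Omega^\bullet_F\otimes_F\bigwedge F^n$, multiplying the two factors separately. For the matrix $\Theta:=\sum_{i=1}^n(P^{-1}dY_i\,P)\otimes e_i$, we have
$$n!\,\tau\otimes e_1\wedge\cdots\wedge e_n=\tr(\Lambda_0\Theta^n)=\sum\lambda_{0,a_0}\,\Theta_{a_0a_1}\Theta_{a_1a_2}\cdots\Theta_{a_{n-1}a_n},$$
where the sum is over the closed paths $a_0,a_1,\dots,a_n=a_0$ in $\{1,\dots,r\}$.

With $\omega:=P^{-1}dP$, we have $P^{-1}dY_i\,P=d\Lambda_i+\omega\Lambda_i-\Lambda_i\omega$. So, with $v_a:=\sum_{i=1}^n\lambda_{i,a}e_i$,
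$$\Theta_{aa}=\sum_{i=1}^n d\lambda_{i,a}\otimes e_i,\qquad\Theta_{ab}=\omega_{ab}\otimes(v_b-v_a)\quad(a\neq b).$$
Along a nonconstant closed path, the vectors $v_b-v_a$ of the steps with $a\neq b$ add up to $0$. Their wedge product therefore vanishes, and the path contributes nothing. The constant path at $a$ contributes $n!\,\lambda_{0,a}\,d\lambda_{1,a}\wedge\cdots\wedge d\lambda_{n,a}\otimes e_1\wedge\cdots\wedge e_n$.
\end{proof}

\subsection{The regulator mod $t^m$}

\begin{prop}\label{prop:reg}
There is a homomorphism $\rho\colon\CH^n(k_m,n)\to\Omega^n_{k_m}$ that sends $\Gamma_{(a_1,\dots,a_n)}$, for $a_i\in A^\flat$, to the image of $d\log a_1\wedge\cdots\wedge d\log a_n$.
\end{prop}

\begin{proof}
Base change and Theorem \ref{thm:NST} give a homomorphism
$$\widetilde\rho\colon H\to\CH^n(\ov K,n)\simeq K^M_n(\ov K)\xrightarrow{d\log}\Omega^n_{\ov K}.$$
Let $Z\in z^c$ be integral. Choose an $A$-basis of $\mathcal O(Z)$, let $Y_i$ be the matrix of multiplication by $y_i$, and put $Y_0:=(Y_1\cdots Y_n)^{-1}$. The algebra $\mathcal O(Z)\otimes_A\ov K$ is a product of copies of $\ov K$, indexed by $Z(\ov K)$. So the $Y_i$ are simultaneously diagonalizable over $\ov K$, and by Lemma \ref{lem:trace}
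$$\widetilde\rho(Z)=\sum_{p\in Z(\ov K)}d\log y_1(p)\wedge\cdots\wedge d\log y_n(p)$$
is the image of $\tau(Y_0,\dots,Y_n)\in\Omega^n_A$. Thus $\widetilde\rho(H^c)$ lies in the image $\Omega'$ of $\Omega^n_A\to\Omega^n_{\ov K}$.

The reduction $\Omega^n_A\to\Omega^n_{k_m}$ factors through $\Omega'$. Indeed, a form that dies in $\Omega^n_{\ov K}=\ov K\otimes_A\Omega^n_A$ is killed by some $t^j$. So is its image in $\Omega^n_{k_{m+j}}$, which therefore maps to $0$ in $\Omega^n_{k_m}$ by \eqref{eqn:forms}. We obtain a homomorphism $\rho\colon H^c\to\Omega^n_{k_m}$ such that, for any choice of basis,
$$\rho(Z)=\tau(Y_0\bmod t^m,\dots,Y_n\bmod t^m).$$

If $Z_1$ and $Z_2$ are mod $t^m$-equivalent, choose a $k_m$-basis of $\mathcal O(Z_1)/t^m=\mathcal O(Z_2)/t^m$ and lift it to $A$-bases of $\mathcal O(Z_1)$ and $\mathcal O(Z_2)$. The two systems of matrices agree mod $t^m$, so $\rho(Z_1)=\rho(Z_2)$. For a graph, the $Y_i$ are the scalars $a_i$, which gives the stated value.
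\end{proof}

\section{Milnor range II: graph cycles and conclusion}

\subsection{Push-forwards of graph cycles}

Let $B$ be as in \S\ref{sec:HC}. For $a_i\in B^\times$, let $[a_1,\dots,a_n]_B\in H$ be the class of the push-forward of $\Gamma_{(a_1,\dots,a_n)}$ to $\square^n_A$. The curves in the next proof are of the kind used in \cite{Totaro} and \cite{EVMS}.

\begin{lem}\label{lem:symbol}
\leavevmode
\begin{enumerate}
\item The bracket $[\,\cdot\,]_B$ defines a homomorphism $K^M_n(B)\to H^c$.
\item For $u\in B^\times$ and $a_2,\dots,a_n\in A^\times$, we have $[u,a_2,\dots,a_n]_B=[N_{B/A}(u),a_2,\dots,a_n]_A$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix an index $j$ and units $a_i\in B^\times$ for $i\neq j$. For a monic $p\in B[x]$ with $p(0)\in B^\times$, let $D(p)$ be the cycle of the subscheme $\{p(y_j)=0,\ y_i=a_i\ (i\neq j)\}$ of $\square^n_B$.

\medskip

\textbf{Claim:} \emph{If $p$ and $q$ are monic of the same degree and $p(0)=q(0)\in B^\times$, then $D(p)-D(q)$ is a boundary in $z^n_\fm(B,\bullet)$.}

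\medskip

We may assume $p\neq q$. Let $W\subset\square^{n+1}_B$ be the closure of the curve in the generic fiber given by
$$x\mapsto\big(a_1,\dots,a_{j-1},\,x,\,p(x)/q(x),\,a_{j+1},\dots,a_n\big).$$
On $W$ the equation $y_{j+1}q(y_j)=p(y_j)$ holds, in its bihomogeneous form. It forces $y_{j+1}=1$ when $y_j=0$ or $\infty$. So the only proper faces that $W$ can meet are $y_{j+1}=0$ and $y_{j+1}=\infty$, where $p(y_j)=0$ and $q(y_j)=0$ respectively. Hence $W$ is admissible. Computing on the generic fiber gives $\partial W=\pm(D(p)-D(q))$, which proves the Claim.

\medskip

Taking $p=(x-a)(x-b)$ and $q=(x-1)(x-ab)$ shows that the bracket is multilinear. For $a\in B^\flat$, consider Totaro's curve over $B$,
$$x\mapsto\Big(\dots,\,x,\,1-x,\,\frac{a-x}{1-x},\,\dots\Big),$$
whose other coordinates are constant units. At $x=0,1,\infty$ one coordinate equals $1$. So the curve meets the proper faces of $\square^{n+1}_B$ only along $x=a$. It is admissible with boundary $\pm\Gamma_{(\dots,a,1-a,\dots)}$, which gives the Steinberg relation. The values lie in $H^c$ because $B^\flat$ generates $B^\times$. This proves (1).

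For (2), let $p\in A[x]$ be the characteristic polynomial of $u$, of degree $r$. The push-forward of $\Gamma_{(u,a_2,\dots,a_n)}$ is $D(p)$, formed over $A$ with $j=1$. Apply the Claim over $A$ with $q=(x-1)^{r-1}(x-N_{B/A}(u))$.
\end{proof}

\subsection{Graph cycles mod $t^m$}

\begin{lem}\label{lem:mod}
The bracket induces a homomorphism $\gr_B\colon K^M_n(B/t^m)\to\CH^n(k_m,n)$. In particular, the graph homomorphism $\gr=\gr_A$ is well defined.
\end{lem}

\begin{proof}
Units and Steinberg relations lift from $B/t^m$ to $B$. So $K^M_n(B)\to K^M_n(B/t^m)$ is surjective, and by \S\ref{sec:MK} its kernel is generated by the symbols $\{u,a_2,\dots,a_n\}$ with $u\in1+t^mB$ and $a_i\in B^\flat$.

The residue field extension of $B/A$ is separable, so $B=A[\theta]$ for some $\theta$ by \cite[III, \S6, Proposition 12]{Serre}. After adding an element of $k$, we may assume $\theta\in B^\flat$. Then $u\theta\in B^\flat$, and $B=A[u\theta]$ by Nakayama's lemma. Thus $(\theta,a_2,\dots,a_n)$ and $(u\theta,a_2,\dots,a_n)$ are two closed immersions $\Spec B\to\square^n_A$ that agree mod $t^m$. Their images are mod $t^m$-equivalent integral cycles in $z^c$, and the difference of their classes is $[u,a_2,\dots,a_n]_B$. So this class vanishes in $\CH^n(k_m,n)$.
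\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Surjectivity.} Let $Z\in z^c$ be integral, and let $B$ be the normalization of $\mathcal O(Z)$. The class of $Z$ is $[y_1,\dots,y_n]_B$, so it suffices to show that the image of $\gr_B$ lies in that of $\gr$.

By Hensel's lemma, $B=k'[[\pi]]$ for a finite extension $k'$ of $k$, so $B/t^m=k'[\pi]/(\pi^N)$ for some $N$. Since $\Omega^{n-1}_{k'}=k'\otimes_k\Omega^{n-1}_k$, Proposition \ref{prop:MK} shows that $K^M_n(B/t^m)$ is generated by the images of symbols of two types:
\begin{enumerate}
\item[(i)] $\{u,b_2,\dots,b_n\}$ with $u\in B^\times$ and $b_i\in k^\times$;
\item[(ii)] $\{c_1,\dots,c_n\}$ with $c_i\in k'\setminus\{0,1\}$.
\end{enumerate}
Those of type (i) map into the image of $\gr$ by Lemma \ref{lem:symbol}(2). For type (ii), the class $[c_1,\dots,c_n]_B$ is a multiple of the base change to $A$ of the closed point of $\square^n_k$ underlying $(c_1,\dots,c_n)$. By Theorem \ref{thm:NST}, this point is a $\Z$-linear combination of $k$-rational points modulo boundaries. Rational points base change to graphs, so $\gr$ is surjective.

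\medskip

\emph{Injectivity.} For $\alpha\in K^M_n(k_m)$, identifying $\CH^n(k,n)$ with $K^M_n(k)$ by Theorem \ref{thm:NST}, we have
\begin{equation}\label{eqn:two}
\spe(\gr\,\alpha)=\alpha|_{t=0},\qquad\rho(\gr\,\alpha)=d\log\alpha.
\end{equation}
Indeed, both formulas hold for symbols with entries in $k_m^\flat$, and these generate. If $\gr\,\alpha=0$, then $\alpha\in K^M_n(k_m,(t))$ and $d\log\alpha=0$. Hence $\alpha=0$ by Proposition \ref{prop:MK}.

\medskip

\emph{Relative parts.} By the first formula in \eqref{eqn:two}, the isomorphism $\gr$ maps $K^M_n(k_m,(t))$ onto $\ker(\spe)=\CH^n((k_m,(t)),n)$. Proposition \ref{prop:MK} identifies the former group with $tk_m\otimes_k\Omega^{n-1}_k=\bigoplus_{i=1}^{m-1}t^i\,\Omega^{n-1}_k$. \qed

\subsection{Appendix}\label{sec:appendix}

It remains to prove Proposition \ref{prop:MK}; this uses no cycles. Let $R=F[s]/(s^N)$ and $I=sR$. The first lemma is a standard presentation, \emph{cf.} \cite[Lemma 4.2]{BK}.

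\begin{lem}\label{lem:pres}
Via $r\otimes a\mapsto r\,d\log a$, the module $\Omega^1_R$ is the quotient of $R\otimes_\Z R^\times$ by the $R$-submodule generated by the elements $a\otimes a+b\otimes b$, where $a,b$ are units with $a+b=1$.
\end{lem}

\begin{proof}
Let $E$ be the quotient. For a unit $a$, put $\delta(a):=a\otimes a\in E$. Then $\delta(ab)=a\delta(b)+b\delta(a)$. If $a,b$ and $c=a+b$ are units, then $c$ times the relation for $(a/c,b/c)$ reads $\delta(a)+\delta(b)=\delta(c)$.

For $r\in R$, put $\delta(r):=\delta(r+u)-\delta(u)$, where $u\in\Q^\times$ is such that $r+u$ is a unit. This is independent of $u$: for all but finitely many $w\in\Q$, we have $\delta(r+u)+\delta(w)=\delta(r+u+w)=\delta(r+w)+\delta(u)$. It extends $\delta$ to $R$. It is additive, as one sees by using general $u$, $u'$ and $u+u'$ for $r$, $r'$ and $r+r'$. The Leibniz rule persists because the units generate $R$ additively. So $\delta$ is a derivation, and it induces an inverse of $E\to\Omega^1_R$.
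\end{proof}

\begin{lem}\label{lem:linear}
For $x\in I$ and units $a,b$ with $a+b=1$, we have $\{e^{xa},a\}+\{e^{xb},b\}=0$.
\end{lem}

\begin{proof}
In the $\Q$-vector space $I\otimes_\Z R^\times$, let $V_0$ be the subgroup killed by $y\otimes c\mapsto\{e^y,c\}$. For $\lambda\in\Q$, put $u=1+\lambda xb$ and $v=1-\lambda xa$. Then $au+bv=1$, so $\{au,bv\}=0$. Expanding this and using $\{a,b\}=0$ gives
$$f(\lambda):=\log u\otimes b-\log v\otimes a+\log u\otimes v\ \in V_0.$$
The last term lies in $I\otimes_\Z(1+I)\simeq I\otimes_\Q I$, where it becomes $\log u\otimes\log v$, a polynomial in $\lambda$ divisible by $\lambda^2$. Thus $f(\lambda)=\sum_{j=1}^r\lambda^jf_j$ is a polynomial with $f_1=xb\otimes b+xa\otimes a$.

The Vandermonde matrix $(l^j)_{1\leq l,j\leq r}$ is invertible over $\Q$. So there are integers $c_1,\dots,c_r$ such that $C:=\sum_lc_l\,l\neq0$ and $\sum_lc_l\,l^j=0$ for $2\leq j\leq r$. Then $f_1=\sum_lc_l\,f(l/C)\in V_0$.
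\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:MK}]
For $n=1$, the map $\psi$ is the exponential and both assertions are clear, so let $n\geq2$. By Lemma \ref{lem:pres}, and since $2$ is invertible, $I\otimes_R\Omega^{n-1}_R$ is the quotient of $I\otimes_\Z(R^\times)^{\otimes(n-1)}$ by antisymmetry in the last $n-1$ slots and, in each of these slots, the relations
$$xa\otimes\cdots\otimes a\otimes\cdots\ +\ xb\otimes\cdots\otimes b\otimes\cdots\qquad(a+b=1).$$
So Lemma \ref{lem:linear} and anticommutativity give a homomorphism
$$\Psi\colon I\otimes_R\Omega^{n-1}_R\to K^M_n(R,I),\qquad x\otimes d\log a_2\wedge\cdots\wedge d\log a_n\mapsto\{e^x,a_2,\dots,a_n\}.$$
Since $R^\times=F^\times\times\exp(I)$, every symbol lies in $K^M_n(F)+\operatorname{im}\Psi$. Hence $\Psi$ is surjective. Define $\psi$ by composing $\Psi$ with the natural map from $I\otimes_F\Omega^{n-1}_F$.

To see that $\psi$ is surjective, it suffices by \eqref{eqn:forms} to reach the elements $\Psi(cs^i\otimes ds\wedge\eta)$, where $c\in F$, $i\geq1$, and $\eta$ is a product of $n-2$ forms $d\log b$ with $b\in F^\times$. For $x,y\in I$, the relation $\{e^x,e^y\}+\{e^y,e^x\}=0$ says that $\Psi$ kills $x\otimes dy\wedge\eta+y\otimes dx\wedge\eta$. With $x=cs^i$ and $y=s$, this reads
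$$\Psi\big((i+1)cs^i\otimes ds\wedge\eta\big)=-\psi\big(s^{i+1}\otimes dc\wedge\eta\big).$$
Replacing $c$ by $c/(i+1)$ gives what we want.

Finally, for $\eta_1,\dots,\eta_{N-1}\in\Omega^{n-1}_F$,
$$d\log\psi\Big(\sum_i s^i\otimes\eta_i\Big)=d\Big(\sum_is^i\eta_i\Big)=\sum_is^i\,d\eta_i+\sum_ii\,s^{i-1}ds\wedge\eta_i.$$
By \eqref{eqn:forms}, this form determines the $\eta_i$. So $d\log\circ\,\psi$ is injective, and both assertions follow.
\end{proof}

\subsection{Final remarks}

\begin{remk}
If all $a_i\neq1$ but some $a_i\equiv1\bmod t$, the graph $\Gamma_{(a_1,\dots,a_n)}$ is not proper over $A$, although its class lies in $H^c$ by Lemma \ref{lem:symbol}. One may prefer to enlarge $z^c$ by all integral $Z$ whose closure $\ov Z$ in $(\mathbb P^1_A)^n$ lies in $\mathbb G^n_{m,A}$, and to compare closures mod $t^m$. The theorem holds for this variant too. Each such $Z$ has class $[y_1,\dots,y_n]_B$, so $H^c$ is unchanged, and the constructions of $\spe$ and $\rho$ apply with $\mathcal O(\ov Z)$ in place of $\mathcal O(Z)$.
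\end{remk}

\begin{remk}
We never choose equations for a cycle. This matters, because the triangular systems of $n$ equations used in \cite[\S4.1]{PU} need not exist. For $t=\pi^3$, the image of $(2+\pi^4,2+\pi^5)\colon\Spec k[[\pi]]\to\square^2_A$ lies in $z^c$. Its special fiber is $\Spec k[u,v]/(u,v)^2$, which is not a complete intersection.
\end{remk}

\begin{thebibliography}{99}

\bibitem{Angeniol} B. Ang\'eniol, \emph{Familles de cycles alg\'ebriques -- sch\'ema de Chow}, Lecture Notes in Math. 896, Springer, 1981.

\bibitem{Bloch K2} S. Bloch, \emph{$K_2$ of Artinian $\Q$-algebras, with application to algebraic cycles}, Comm. Algebra 3 (1975), 405--428.

\bibitem{Bloch HC} S. Bloch, \emph{Algebraic cycles and higher $K$-theory}, Adv. Math. 61 (1986), 267--304.

\bibitem{BE} S. Bloch and H. Esnault, \emph{The additive dilogarithm}, Doc. Math., Extra Vol. Kato (2003), 131--155.

\bibitem{BK} S. Bloch and K. Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES 63 (1986), 107--152.

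\bibitem{Dribus} B. F. Dribus, \emph{A Goodwillie-type theorem for Milnor $K$-theory}, arXiv:1402.2222.

\bibitem{EVMS} P. Elbaz-Vincent and S. M\"uller-Stach, \emph{Milnor $K$-theory of rings, higher Chow groups and applications}, Invent. Math. 148 (2002), 177--206.

\bibitem{Fulton} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{GT} S. Gorchinskiy and D. Tyurin, \emph{Relative Milnor $K$-groups and differential forms of split nilpotent extensions}, Izv. Math. 82 (2018); arXiv:1803.10460.

\bibitem{Lipman} J. Lipman, \emph{Residues and traces of differential forms via Hochschild homology}, Contemp. Math. 61, Amer. Math. Soc., 1987.

\bibitem{NS} Yu. P. Nesterenko and A. A. Suslin, \emph{Homology of the general linear group over a local ring, and Milnor's $K$-theory}, Math. USSR-Izv. 34 (1990), 121--145.

\bibitem{Park1} J. Park, \emph{Motivic cohomology of fat points in Milnor range via formal and rigid geometries}, Math. Z. 302 (2022); arXiv:2108.13563.

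\bibitem{Park2} J. Park, \emph{Geometric presentations of Milnor $K$-groups of certain Artin algebras and Bass-Tate-Kato norms}, arXiv:2511.22489.

\bibitem{PU} J. Park and S. \"Unver, \emph{Motivic cohomology of fat points in Milnor range}, Doc. Math. 23 (2018), 759--798; arXiv:1803.01463.

\bibitem{R} K. R\"ulling, \emph{The generalized de Rham--Witt complex over a field is a complex of zero-cycles}, J. Algebraic Geom. 16 (2007), 109--169.

\bibitem{Serre} J.-P. Serre, \emph{Local fields}, Grad. Texts in Math. 67, Springer, 1979.

\bibitem{Totaro} B. Totaro, \emph{Milnor $K$-theory is the simplest part of algebraic $K$-theory}, $K$-Theory 6 (1992), 177--189.

\end{thebibliography}

\end{document}
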